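\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}^1}
\newcommand{\lam}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\tH}{\widetilde H}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\uQ}{\underline{Q}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\du#1{\langle#1\rangle}

\title[A convergence criterion for H-J equations]{A necessary and sufficient condition for robust convergence in the vanishing contact problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

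\begin{document}

\begin{abstract}
Let $H(x,p,u)$ be continuous, convex and superlinear in $p$, and strictly increasing in $u$, and let $u^\lam$ solve $H(x,Du,\lam u)=c$ at the critical value. We give a condition on the behavior of the Lagrangian near $u=0$ under which $u^\lam$ converges uniformly as $\lam\to0$. It requires no derivative and no uniform expansion in $u$. With no further hypothesis, the condition is necessary and sufficient for convergence to hold for all couplings of $H$. We describe the limit through Mather measures and the Peierls barrier, and we extend the convergence to equations with a degenerate diffusion.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of positive dimension, with distance $d$. We write $z=(x,v)$ for points of $TM$ and $(x,p)$ for points of $T^*M$. Solutions and subsolutions are meant in the viscosity sense.

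Consider a continuous Hamiltonian $H:T^*M\times\R\to\R$, convex and superlinear in $p$ and strictly increasing in $u$. Put $G(x,p)=H(x,p,0)$ and let $c(G)$ be the critical value of $G$. For small $\lam>0$ the equation
\begin{equation}\label{HJl}\tag{HJ$_\lambda$}
H\big(x,Du(x),\lam u(x)\big)=c(G),\quad x\in M,
\end{equation}
has exactly one solution $u^\lam$. The family $\{u^\lam\}$ is precompact in $C(M)$, and its accumulation points as $\lam\to0$ solve
\begin{equation}\label{HJ0}\tag{HJ$_0$}
G\big(x,Du(x)\big)=c(G),\quad x\in M.
\end{equation}
This equation has many solutions. We say that $H$ has the \emph{convergence property} if $u^\lam$ nevertheless converges uniformly as $\lam\to 0$.

The case $H=G+u$ goes back to Lions, Papanicolaou and Varadhan \cite{LPV}, and its convergence was proved by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. Convexity cannot be dropped \cite{Zil}. Nonlinear dependence on $u$ was studied in \cite{GMT,CCIZ,WYZ}, and then by Chen \cite{Chen} for continuous Hamiltonians satisfying
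\begin{itemize}
\item[\textbf{(H4)}] as $u\to0$, the quotient $(H(x,p,u)-G(x,p))/u$ converges locally uniformly to a positive function.
\end{itemize}
In \cite{CFZZ,DNYZ} the derivative is taken on the Lagrangian side, and a strict sign is required only of its means against Mather measures. Most recently, Ni and Zavidovique \cite{NZ} replaced the derivative by a locally uniform expansion of the Lagrangian with leading term $-a(x,v)\operatorname{sgn}(u)|u|^\alpha$. There $\alpha>0$, and $a\geq0$ is continuous with positive mean against every Mather measure. They also announce counterexamples for the flat discount $\operatorname{sgn}(u)e^{-1/|u|}$. For second-order equations see \cite{MT,IMT,Zhang,CZ}.

All these convergence theorems give sufficient conditions. Our purpose is to find the exact condition that should stand in place of \textbf{(H4)}.

\subsection{Setup and main results}
The standing assumptions on $H\in C(T^*M\times\R)$ are:
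\begin{itemize}
\item[\textbf{(H1)}] $H$ is convex in $p$.
\item[\textbf{(H2)}] For some $r_0>0$, $H(x,p,-r_0)/|p|\to+\infty$ as $|p|\to\infty$, uniformly in $x$.
\item[\textbf{(H3)}] $H$ is strictly increasing in $u$.
\end{itemize}
A merely coercive $H$ is brought to this form, without changing $u^\lam$, by adding $(|p|-R)_+^2$ with $R$ large. For $u>-r_0$ let $L(x,v,u)=\sup_p\{\du{p,v}-H(x,p,u)\}$, and introduce the increments
\[
f(x,p,u):=H(x,p,u)-G(x,p),\qquad \ell(z,u):=L(z,0)-L(z,u).
\]
Both are continuous, strictly increasing in $u$, and zero at $u=0$. Our condition is the following.

\begin{itemize}
\item[\textbf{(H4*)}] There are a positive function $\rho(\lam)$, a number $\alpha\geq0$, and functions $a_+:TM\to[0,\infty)$ and $a_-:TM\to(0,\infty]$ such that, with $0^0=1$ and
\[
\Phi(z,s):=\begin{cases}a_+(z)\,s^\alpha,&s\geq0,\\ -a_-(z)\,|s|^\alpha,&s<0,\end{cases}
\]
the following two properties hold.
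\item[\textbf{(H4a)}] For all $z\in TM$ and $s\neq0$,
\[
\lim_{\lam\to0}\frac{\ell(z,\lam s)}{\rho(\lam)}=\limsup_{\lam\to0,\ \zeta\to z}\frac{\ell(\zeta,\lam s)}{\rho(\lam)}=\Phi(z,s).
\]
\item[\textbf{(H4b)}] For every compact $Z\subset TM$ and every $s<0$ there is $C$ such that $|\ell(z,\lam s)|\leq C(1+a_-(z))\rho(\lam)$ for all $z\in Z$ and all small $\lam$.
\end{itemize}
The coefficients $a_\pm$ are only semicontinuous, and $a_-$ may be infinite. Proposition \ref{ratio} restates \textbf{(H4a)} in terms of $\ell$ alone. It also shows that \textbf{(H4a)} implies \textbf{(H4*)} if, for all large $R$,
\begin{equation}\label{B}
\max_{|p|\leq R}|f(x,p,-\lam)|=O\Big(\min_{|p|\leq R}|f(x,p,-\lam)|+\max_{|p|\leq R}f(x,p,\lam)\Big)\quad\text{as }\lam\to0,
\end{equation}
where the extrema are also taken over $x\in M$. Property \eqref{B} holds if $f$ is odd in $u$, or convex in $u$, or independent of $(x,p)$, or locally bi-Lipschitz in $u$.

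A single Hamiltonian may converge for accidental reasons. For instance $u^\lam\equiv0$ whenever $G=|p|^2$, whatever $f$ is. So, to test a condition on the $u$-dependence, we let the $u$-independent part vary. Let $N$ be a closed connected manifold, and write $(y,q)\in T^*N$. A \emph{simple coupling} of $H$ is a Hamiltonian
\[
H(x,p,u)+K(x,y,p,q)\qquad\text{on }M\times N,
\]
and a \emph{coupling} of $H$ is a Hamiltonian
\[
H(x,p,u)+\theta(y)H(x',p',u)+K(x,x',y,p,p',q)\qquad\text{on }M\times M\times N.
\]
Here $\theta\geq0$ is continuous, $K$ is continuous and convex in the momenta, and the sum is required to satisfy \textbf{(H2)}. Each sum is considered at its own critical value. A simple coupling becomes a coupling with $\theta=0$ and the same solutions upon adding $|p'|^2$. Taking for $N$ a point, we see that $H$ is a simple coupling of itself.

\begin{The}\label{main1}
Let $H$ satisfy \textbf{(H1)--(H3)}. Then the following are equivalent:
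\begin{enumerate}
\item $H$ satisfies \textbf{(H4*)};
\item every coupling of $H$ has the convergence property.
\end{enumerate}
In particular, under \textbf{(H4*)} the solutions of \eqref{HJl} converge uniformly to a solution $u^0$ of \eqref{HJ0}.

Moreover, \textbf{(H4a)} holds as soon as
\begin{enumerate}
\item[(3)] every simple coupling of $H$ on $M\times\Ss$ has the convergence property.
\end{enumerate}
Under \eqref{B}, the three statements are equivalent.
\end{The}

The circle factor in (3) cannot be removed, as Appendix \ref{app} shows. To describe the limit, let $\MM$ be the set of Mather measures of $L(\cdot,0)$ and $h$ its Peierls barrier.

\begin{The}\label{main2}
Under \textbf{(H1)--(H3)} and \textbf{(H4*)}, the limit is given by each of the formulas
\begin{align}
u^0(x)&=\sup\Big\{w(x):\ \int\Phi\big(y,v,w(y)\big)\,dm(y,v)<0\ \text{ for all }m\in\MM\Big\},\label{form1}\\
u^0(x)&=\min\Big\{t\in\R:\ \int\Phi\big(y,v,t-h(y,x)\big)\,dm(y,v)\geq0\ \text{ for some }m\in\MM\Big\},\label{form2}
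\end{align}
where $w$ ranges over the Lipschitz subsolutions of \eqref{HJ0}.
\end{The}

If $\Phi=a(z)s$, then \eqref{form2} minimizes a weighted mean of $h(\cdot,x)$, as in \cite{DFIZ,Chen}. If $\alpha=0$ it minimizes a weighted quantile. If $a_-\equiv\infty$ it minimizes the maximum of $h(\cdot,x)$ over the support of $m$.

The same condition works in the presence of diffusion. Let $\cL$ be an operator given in each chart of a finite atlas by $\operatorname{tr}(\Sigma\Sigma^TD^2)+B\cdot D$, with $\Sigma$ Lipschitz and $B$ continuous. No ellipticity is assumed.

\begin{The}\label{main3}
Assume \textbf{(H1)--(H3)} and \textbf{(H4*)}. Let $c\in\R$, and let $\{u^\lam\}$ be an equi-bounded and equi-Lipschitz family of solutions of
\begin{equation}\label{visc}
-\cL u+H(x,Du,\lam u)=c .
\end{equation}
Then $u^\lam$ converges uniformly as $\lam\to0$. The limit is given by \eqref{form1}, with $\MM$ as in Section \ref{secMather} and $w$ ranging over the Lipschitz subsolutions of \eqref{visc} with $\lam=0$.
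\end{The}

Lipschitz bounds of this kind are proved under additional regularity in \cite{MT,CZ}.

\begin{Rem}\label{remNZ}
If $\alpha>0$, the convergence of $u^\lam$ and Theorems \ref{main2} and \ref{main3} remain true when $a_-$ is allowed to vanish, provided $\int\min\{a_+,a_-\}\,dm>0$ for all $m\in\MM$. See the end of the proof of Lemma \ref{lemA}. In this form they contain the main theorem of \cite{NZ}.
\end{Rem}

\begin{Rem}
Here are two kinds of Hamiltonians that satisfy \textbf{(H4*)} but in general have no locally uniform expansion.

(i) Let $H=F(x,p,g(u))$ satisfy \textbf{(H2)}, where $F(x,p,t)$ is continuous, convex in $(p,t)$ and strictly increasing in $t$. Let $g$ be continuous, odd and strictly increasing, with $g(s\lam)/g(\lam)\to s^\alpha$ for $s>0$. The increment $\ell_F(z,t)$ of $F$ is convex in $t$, so the continuous functions $\ell_F(\cdot,\pm t)/t$ decrease to limits $\pm a_\pm$ as $t\downarrow0$. This gives \textbf{(H4*)} with $\rho=g$. The Bellman Hamiltonians $\max_{i\leq k}\{G_i(x,p)+b_i(x)u^3\}$ with $b_i>0$ are of this type.

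(ii) The Hamiltonian $G+u^3+d(x,x_0)\min\{u,0\}$ satisfies \textbf{(H4*)}, with $\rho=\lam^3$ and $a_-=\infty$ off $x_0$. In contrast, $G+u^3+d(x,x_0)u$ violates \textbf{(H4a)}.
\end{Rem}

In the differentiable case the criterion becomes explicit.

\begin{Cor}\label{cor}
Assume \textbf{(H1)--(H3)}, and that $f(x,p,u)/u\to a(x,p)$ locally uniformly as $u\to0$, with $a\not\equiv0$. Then each of the statements (1)--(3) of Theorem \ref{main1} is equivalent to the following: $a>0$ everywhere, and $a(x,\cdot)$ is constant on every segment on which $G(x,\cdot)$ is affine.
\end{Cor}

\subsection{Notes on the results and the method}
Corollary \ref{cor} recovers \cite[Theorem 1.5]{Chen} when the condition on segments holds, for instance when $G$ is strictly convex or $a$ is independent of $p$. It also shows that this condition cannot be omitted from that theorem. Indeed, on $M=\Ss$ the Hamiltonian
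\[
H=e^u|p|+u+(|p|-1)_+^2
\]
has $a=1+|p|$, while $G$ is affine on $[0,1]$. Hence some simple coupling of $H$ on the two-torus lacks the convergence property, although it satisfies \textbf{(H1)--(H4)}. The step concerned is \cite[Lemma 4.1]{Chen}, where differentiability of $L$ in $u$ is deduced from \textbf{(H4)}. The limiting momentum in that proof may depend on the sign of the increment. In our example, $\ell(x,1,u)=u$ for $u>0$, but $\ell(x,1,u)=2u+o(u)$ for $u<0$. The hypotheses of \cite{CFZZ,NZ} are imposed on $L$ and are not affected.

To prove convergence we compare two accumulation points by means of a Mather measure on which their difference is maximal. The idea of localizing the measure where the difference is large is used in \cite{NZ}, where a related unpublished argument of Fathi and Iturriaga is also mentioned. We produce the measure by the duality method of Ishii, Mitake and Tran \cite{IMT}. There are two new points. This measure needs only an upper bound on $\ell$, while the opposite inequality concerns a fixed measure and needs only dominated pointwise convergence. Also, a splitting property of Mather measures replaces the strict monotonicity of $\Phi$, which may fail.

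For the converse we build loops which spend prescribed times at given points of $TM$, some with $u>0$ and some with $u<0$. A potential then makes the loops constrain the solution along one sequence of parameters but not along another. Such an alternation of scales is familiar from the nonconvex counterexample in \cite{Zil}. Here it is carried out within the convex class, starting from an arbitrary $H$.

Section \ref{secpre} contains preliminaries, and Section \ref{secH4} studies \textbf{(H4*)}. Section \ref{secconv} proves convergence and the formulas for the limit. Section \ref{secnec} proves necessity.

\section{Preliminaries}\label{secpre}

\subsection{Viscosity solutions and convex duality}
We use the following standard facts; see \cite[Lemma 2.1, Propositions 2.4 and 3.1]{Chen}. Under \textbf{(H2)--(H3)} and for small $\lam$, the solutions $u^\lam$ of \eqref{HJl} exist and are equi-bounded and equi-Lipschitz, and every continuous subsolution lies below $u^\lam$. If $F\in C(T^*M)$ is convex in $p$ and $F(x,Dw)=c$ has a Lipschitz subsolution, then for each $\vep>0$ there is a smooth $g$ with $F(x,Dg)\leq c+\vep$. We refer to this as \emph{smoothing}.

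Let $\partial H$ and $\partial L$ denote the subdifferentials in $p$ and in $v$. For $u>-r_0$ they are nonempty and locally bounded, and they have closed graphs. Moreover, $v\in\partial H(x,p,u)$ if and only if $p\in\partial L(x,v,u)$, if and only if equality holds in Fenchel's inequality \cite{Roc}. Consequently, for $z=(x,v)$,
\begin{equation}\label{sand}
f(x,p_u,u)\leq\ell(z,u)\leq f(x,p_0,u)\qquad\text{for all }p_u\in\partial L(z,u),\ p_0\in\partial L(z,0).
\end{equation}
Every momentum is of the form $p_u$ for some $v$. So for each $R$ there is a compact $Z\subset TM$ with
\begin{equation}\label{sand2}
\max_{x\in M,\ |p|\leq R}f(x,p,u)\leq\max_{Z}\ell(\cdot,u)\qquad\text{for }0\leq u\leq 1 .
\end{equation}

The next lemma is a standard consequence of the theorem on sums. The first-order case is $\cL=0$.

\begin{Lem}\label{sum}
For $i=1,2$, let $F_i\in C(T^*M)$ and let $w_i$ be a Lipschitz subsolution of $-\cL w+F_i(x,Dw)=0$. If $\varphi\in C^2(M)$ and $w_1+w_2-\varphi$ has a local maximum at $x_0$, then there are $p_1,p_2$ with $p_1+p_2=D\varphi(x_0)$ and
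\[
-\cL\varphi(x_0)+F_1(x_0,p_1)+F_2(x_0,p_2)\leq0 .
\]
\end{Lem}

\begin{proof}
Work in a chart and make the maximum strict by adding $|x-x_0|^4$ to $\varphi$. Replacing $w_1$ by $w_1-\varphi$ and changing $F_1,F_2$ accordingly, we may assume $\varphi=0$ and $B=0$. Let $(x_\vep,y_\vep)\to(x_0,x_0)$ be local maximum points of $w_1(x)+w_2(y)-|x-y|^2/(2\vep)$. The Lipschitz bound shows that $p_\vep=(x_\vep-y_\vep)/\vep$ is bounded. By \cite[Theorem 3.2 and Example 3.6]{CIL},
\[
F_1(x_\vep,p_\vep)+F_2(y_\vep,-p_\vep)\leq\frac3\vep\|\Sigma(x_\vep)-\Sigma(y_\vep)\|^2=O(\vep).
\]
Let $\vep\to0$ along a subsequence.
\end{proof}

\subsection{Mather measures}\label{secMather}
We work in the setting of Theorem \ref{main3}, which includes \eqref{HJl}. Subtracting a constant from $H$ does not change $\ell$, so we assume $c=0$. Put $L_0=L(\cdot,0)$ and $Z_R=\{(x,v):|v|\leq R\}$. For $\phi\in C(Z_R)$ let
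\[
F_\phi(x,p)=\max_{|v|\leq R}\{\du{p,v}-\phi(x,v)\}.
\]
Following \cite{IMT}, let $\cC_R$ be the set of pairs $(\phi,w)$ such that $w$ is a Lipschitz subsolution of $-\cL w+F_\phi(x,Dw)=0$. By Lemma \ref{sum} it is a convex cone, since $F_{\phi_1+\phi_2}(x,p_1+p_2)\leq F_{\phi_1}(x,p_1)+F_{\phi_2}(x,p_2)$.

Call a probability measure $m$ \emph{closed} if, for some $R$, it is supported in $Z_R$ and $\int\phi\,dm\geq0$ for all $(\phi,w)\in\cC_R$. By Fenchel's inequality, $(L_0,w)\in\cC_R$ for every Lipschitz critical subsolution $w$, that is, every Lipschitz subsolution of \eqref{visc} with $\lam=0$. Accumulation points of $u^\lam$ are such functions, so $\int L_0\,dm\geq0$ for all closed $m$. Let $\MM$ be the set of closed measures with $\int L_0\,dm=0$. Since $(L(\cdot,\lam u^\lam),u^\lam)\in\cC_R$ as well,
\begin{equation}\label{constr}
\int\ell\big(z,\lam u^\lam(x)\big)\,dm\leq0\qquad\text{for all }m\in\MM .
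\end{equation}

If $\cL=0$, a compactly supported $m$ is closed exactly when $\int\du{D\varphi,v}\,dm=0$ for all $\varphi\in C^1(M)$. One direction follows from the pairs $\pm(\du{D\varphi,v},\varphi)$, and the other from smoothing. Classical Mather measures have compact support \cite[Proposition 2.8]{Chen}, so $\MM$ is then the usual set of Mather measures.

\begin{Lem}\label{split}
Let $m\in\MM$ be carried by the fibers over $S_1\cup S_2$, where $S_1,S_2\subset M$ are disjoint compact sets. If the restriction $m_1$ of $m$ to the fibers over $S_1$ is nonzero, then its normalization belongs to $\MM$.
\end{Lem}

\begin{proof}
Let $m_2=m-m_1$, and take $R$ as in the definition of closedness. Given $(\phi,w)\in\cC_R$ and $\vep>0$, choose a smooth $\chi>0$ equal to $1$ near $S_1$ and to $\vep$ near $S_2$. If $\chi\psi$ touches $\chi w$ from above at a point, then $\psi$ touches $w$ from above there, so $|\psi|\leq\|w\|_\infty$ and $|D\psi|\leq\operatorname{Lip}(w)$ at that point. The Leibniz rule then gives a constant $C$ with
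\[
\big(\chi\phi+C(|D\chi|+|\cL\chi|),\ \chi w\big)\in\cC_R .
\]
Hence $\int\phi\,dm_1+\vep\int\phi\,dm_2\geq0$. Letting $\vep\to0$, we see that $m_1$ is closed up to normalization, and so is $m_2$ if it is nonzero. The integrals of $L_0$ against $m_1$ and $m_2$ are nonnegative and add up to zero, so both vanish.
\end{proof}

For $\cL=0$, the Peierls barrier is $h(y,x)=\liminf_{t\to\infty}h_t(y,x)$, where $h_t(y,x)$ is the minimal $L_0$-action from $y$ to $x$ in time $t$. The function $-h(\cdot,x)$ is a Lipschitz critical subsolution, and every critical solution $u$ satisfies
\begin{equation}\label{peierls}
u(x)=\min_{y\in M}\{u(y)+h(y,x)\}.
\end{equation}
Indeed, both sides are solutions and they agree on the Aubry set; see \cite[Proposition 2.5]{Chen}.

\section{Some properties of condition (H4*)}\label{secH4}

For $z,z'\in TM$ and $s>0$ put
\[
Q_\lam(z,z',s)=\frac{\ell(z,\lam s)}{|\ell(z',-\lam)|},
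\]
\[
\uQ(z,z',s)=\liminf_{\lam\to0}Q_\lam(z,z',s),\qquad
\oQ(z,z',s)=\limsup_{\lam\to0,\ \zeta\to z,\ \zeta'\to z'}Q_\lam(\zeta,\zeta',s).
\]

\begin{Pro}\label{ratio}
Under \textbf{(H1)--(H3)}, the following are equivalent:
\begin{enumerate}
\item[(i)] \textbf{(H4a)} holds for some $\rho,\alpha,a_\pm$;
\item[(ii)] $\uQ=\oQ<\infty$ everywhere;
\item[(iii)] $\oQ<\infty$ everywhere, and $\oQ(z,z',s)\leq\uQ(z,z',s')$ whenever $s<s'$.
\end{enumerate}
In that case the data can be chosen in one of two ways. Either $a_+\equiv0$ and $a_-\equiv\infty$, so that \textbf{(H4b)} is trivial, or there are $z^\pm\in TM$ such that
\begin{equation}\label{RV}
\rho(\lam)=|\ell(z^-,-\lam)|,\qquad a_+(z^+)>0,\qquad \lim_{\lam\to0}\frac{\rho(t\lam)}{\rho(\lam)}=t^\alpha\quad(t>0).
\end{equation}
If \eqref{B} holds, these data satisfy \textbf{(H4b)}.
\end{Pro}

\begin{proof}
Dividing the numerator and the denominator of $Q_\lam$ by $\rho$ shows that (i) implies (ii). Clearly (ii) implies (iii). Assume (iii).

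Suppose first that $\oQ\equiv0$. Let $P_j(\lam)=\max_{Z_j}\ell(\cdot,j\lam)$ and $N_j(\lam)=\min_{Z_j}|\ell(\cdot,-\lam/j)|$. By compactness, $P_j/N_j\to0$ as $\lam\to0$ for each fixed $j$. This remains true if $j=j(\lam)\to\infty$ slowly enough. Then $\rho=\sqrt{P_{j(\lam)}N_{j(\lam)}}$ gives \textbf{(H4a)} with $a_+\equiv0$, $a_-\equiv\infty$ and any $\alpha$.

Otherwise $\oQ(z^+,z^-,s_1)>0$ for some $z^\pm$ and $s_1$. Define $\rho$ as in \eqref{RV}. By (iii), $Q_\lam(z^+,z^-,s)$ has a finite positive limit at every continuity point $s>s_1$ of the monotone function $\oQ(z^+,z^-,\cdot)$. Given $t>0$, choose $s$ such that $s$ and $ts$ are both such points. Then
\[
\frac{\rho(t\lam)}{\rho(\lam)}=\frac{Q_\lam(z^+,z^-,ts)}{Q_{t\lam}(z^+,z^-,s)}
\]
has a finite positive limit. As in Karamata's theory \cite{BGT}, this limit is multiplicative and nondecreasing in $t$, so it equals $t^\alpha$ with $\alpha\geq0$. It now suffices to check \textbf{(H4a)} for $s=\pm1$.

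For $s>1$ we have $\oQ(z,z^-,1)\leq\uQ(z,z^-,s)=s^\alpha\uQ(z,z^-,1)$. Letting $s\downarrow1$ gives \textbf{(H4a)} on the positive side, with $a_+(z)=\uQ(z,z^-,1)$, and $a_+(z^+)>0$. Therefore $\ell(z^+,\lam s)/\ell(z^+,\lam)\to s^\alpha$, and the same argument gives $\oQ(z^+,z,1)=\uQ(z^+,z,1)$. Since
\[
\frac{|\ell(\zeta,-\lam)|}{\rho(\lam)}=\frac{Q_\lam(z^+,z^-,1)}{Q_\lam(z^+,\zeta,1)},
\]
we obtain \textbf{(H4a)} on the negative side, with $a_-(z)=a_+(z^+)/\uQ(z^+,z,1)\in(0,\infty]$.

Finally, assume \eqref{B} and \eqref{RV}. For large $R$, the minimum in \eqref{B} is at most $\rho(\lam)$, by \eqref{sand} at $z^-$. The last maximum is $O(\rho(\lam))$, by \eqref{sand2} and \textbf{(H4a)}. So the left side of \eqref{B} is $O(\rho(\lam))$. By \eqref{sand}, so is $|\ell(\cdot,-\lam)|$, uniformly on compact sets. Together with \eqref{RV} this gives \textbf{(H4b)}.
\end{proof}

\begin{Pro}\label{stab}
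If $H$ satisfies \textbf{(H1)--(H3)} and \textbf{(H4*)}, then so does every coupling $\tH$ of $H$, with the same $\rho$ and $\alpha$.
\end{Pro}

\begin{proof}
Only \textbf{(H4*)} needs proof. Let $\widetilde L$ and $\tilde\ell$ be associated with $\tH$, and let $K^*$ be the fiberwise conjugate of $K$, which is lower semicontinuous with values in $(-\infty,\infty]$. Let $\tilde z$ be a tangent vector at $(x,x',y)$, ranging in a fixed compact set, and let $|u|$ be small. For $z=(x,v)$ and $z'=(x',v')$, Fenchel's inequality gives
\begin{equation}\label{infconv}
\widetilde L(\tilde z,u)\leq L(z,u)+\theta(y) L(z',u)+K^*\big(\tilde z-(v,\theta(y) v',0)\big).
\end{equation}
Apply the sum rule for subdifferentials to $\tH$ at a point $(p,p',q)\in\partial\widetilde L(\tilde z,u)$. It shows that equality holds for some $v\in\partial H(x,p,u)$ and $v'\in\partial H(x',p',u)$, and these lie in a fixed $Z_R$.

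Let $S(\tilde z,u)\neq\emptyset$ be the set of pairs $(z,z')\in Z_R\times Z_R$ giving equality in \eqref{infconv}. Its graph is closed, because $\widetilde L$ is continuous and $K^*$ is lower semicontinuous. For $(z_0,z_0')\in S(\tilde z,0)$ and $(z_u,z_u')\in S(\tilde z,u)$,
\[
\ell(z_0,u)+\theta(y)\ell(z_0',u)\leq\tilde\ell(\tilde z,u)\leq\ell(z_u,u)+\theta(y)\ell(z_u',u).
\]
With the convention $0\cdot\infty=0$, put
\[
\widetilde\Phi(\tilde z,s)=\sup_{(z,z')\in S(\tilde z,0)}\{\Phi(z,s)+\theta(y)\Phi(z',s)\}.
\]
The first inequality shows that the pointwise lower limit of $\tilde\ell(\tilde z,\lam s)/\rho(\lam)$ is at least $\widetilde\Phi(\tilde z,s)$. The second one and the closed graph show that the joint upper limit is at most $\widetilde\Phi(\tilde z,s)$.

By \textbf{(H4a)}, $a_+$ is upper and $a_-$ is lower semicontinuous. Hence $a_+$ and $1/a_-$ are bounded on $Z_R$, and $\widetilde\Phi$ has the required form, with $\tilde a_-(\tilde z)=\inf_{S(\tilde z,0)}\{a_-(z)+\theta(y) a_-(z')\}$. Finally, \textbf{(H4b)} follows from the first inequality on taking the infimum over $S(\tilde z,0)$.
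\end{proof}

\section{Convergence of the family of solutions}\label{secconv}

We work under the assumptions of Theorem \ref{main3}, with $c=0$. The function $\Phi$ is nondecreasing and right-continuous in $s$. Together with \textbf{(H4a)} and the monotonicity of $\ell$, this shows that $\Phi$ is upper semicontinuous on $TM\times\R$, hence locally bounded above, and that
\begin{equation}\label{joint}
\limsup_{\lam\to0,\ \zeta\to z,\ t\to s}\frac{\ell(\zeta,\lam t)}{\rho(\lam)}\leq\Phi(z,s)\qquad\text{for all }(z,s)\in TM\times\R .
\end{equation}
Functions on $M$ are also regarded as functions on $TM$.

\subsection{Two lemmas}
Let $u$ be the uniform limit of $u_n=u^{\lam_n}$, where $\lam_n\to0$.

\begin{Lem}\label{lemA}
For every $m\in\MM$ and every $\delta>0$ we have $\int\Phi(z,u-\delta)\,dm<0$.
\end{Lem}

\begin{proof}
Suppose that the integral is nonnegative. Then $\Phi(z,u-\delta)$ is integrable, so $a_-$ is integrable on $\{u<\delta/4\}$. The functions
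\[
g_n(z)=\ell\big(z,\lam_n(u-\delta/4)\big)/\rho(\lam_n)
\]
are nonnegative outside this set. On it, \textbf{(H4b)} gives $g_n\geq-C(1+a_-)$ for large $n$. Moreover $\liminf g_n\geq\Phi(z,u-\delta/2)$ pointwise, and $\int g_n\,dm\leq0$ for large $n$ by \eqref{constr}. Fatou's lemma yields $\int\Phi(z,u-\delta/2)\,dm\leq0$. By monotonicity,
\begin{equation}\label{flat}
\Phi(z,u-\delta/2)=\Phi(z,u-\delta)\in\R\qquad m\text{-a.e.}
\end{equation}

Where $\delta/2<u<\delta$, the left side of \eqref{flat} is nonnegative and the right side is negative. So $m$ is carried by the fibers over $S_1=\{u\geq\delta\}$ and $S_2=\{u\leq\delta/2\}$. The fibers over $S_1$ have positive mass, since $\Phi(z,u-\delta)<0$ over $S_2$. Lemma \ref{split} now gives a measure in $\MM$ carried by the fibers over $S_1$. For large $n$ we have $u_n>0$ on $S_1$, which contradicts \eqref{constr}.

In the setting of Remark \ref{remNZ} the contradiction comes directly from \eqref{flat}, which forces $\min\{a_+,a_-\}=0$ almost everywhere. The positivity of $a_-$ is used nowhere else in this section.
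\end{proof}

\begin{Lem}\label{lemB}
For every Lipschitz critical subsolution $w$ there is $m\in\MM$ such that
\[
w-u=\max_M(w-u)\quad m\text{-a.e.},\qquad\text{and}\qquad\int\Phi(z,u)\,dm\geq0 .
\]
\end{Lem}

\begin{proof}
Put $\ell_n(z)=\ell(z,\lam_nu_n(x))$ and $L_n=L_0-\ell_n$. Choose $R$ so large that, for large $n$, $F_{L_n}(x,p)=H(x,p,\lam_nu_n(x))$ whenever $|p|\leq\operatorname{Lip}(u_n)$. Then $u_n$ solves $-\cL u_n+F_{L_n}(x,Du_n)=0$. Choose $\vep_n\downarrow0$ with $\max_{Z_R}|\ell_n|=o(\vep_n)$, and let $x_n$ be a maximum point of $w-u_n$. For $\psi\in C(Z_R)$ define
\[
\Pi_n(\psi)=\sup\{\vep_ng(x_n):\ (\psi-\vep_ng,\,g)\in\cC_R\}.
\]
Constant functions $g$ show that $\Pi_n(\psi)\geq\min\psi$. Testing at a maximum point of $g$ shows that $\Pi_n(\psi)\leq\max\psi$. Since $\cC_R$ is a convex cone, $\Pi_n$ is superadditive and positively homogeneous.

Let $\psi_n=L_n+\vep_nu_n$, and let $g$ be admissible for $\psi_n$. Apply Lemma \ref{sum} to $g$ and $-u_n$ at a maximum point of $g-u_n$, with $\varphi=0$ and
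\[
F_1(x,p)=F_{L_n}(x,p)+\vep_n(g-u_n)(x),\qquad F_2(x,p)=-F_{L_n}(x,-p).
\]
We get $g\leq u_n$. Thus $\Pi_n(\psi_n)\leq\vep_nu_n(x_n)$.

By the Hahn--Banach theorem there is a linear functional $m_n\geq\Pi_n$ that agrees with $\Pi_n$ at $\psi_n$. As $m_n(\psi)\geq\min\psi$ for all $\psi$, it is a probability measure on $Z_R$. By construction,
\begin{align}
\int\phi\,dm_n&\geq\vep_n\Big(g(x_n)-\int g\,dm_n\Big)\quad\text{for all }(\phi,g)\in\cC_R,\label{d1}\\
\int L_n\,dm_n&\leq\vep_n\Big(u_n(x_n)-\int u_n\,dm_n\Big).\label{d2}
\end{align}
Along a subsequence, $m_n$ converges weakly to some $m$, and \eqref{d1}--\eqref{d2} show that $m\in\MM$. Taking $(\phi,g)=(L_0,w)$ in \eqref{d1} and subtracting \eqref{d2}, we find
\begin{equation}\label{d3}
\int\ell_n\,dm_n\geq\vep_n\Big(\max_M(w-u_n)-\int(w-u_n)\,dm_n\Big)\geq0 .
\end{equation}
Dividing by $\vep_n$ and passing to the limit proves the first assertion.

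Let $\Psi\in C(Z_R)$ satisfy $\Psi>\Phi(\cdot,u)$. By \eqref{joint} and compactness, $\ell_n\leq\rho(\lam_n)\Psi$ on $Z_R$ for large $n$. So \eqref{d3} gives $\int\Psi\,dm\geq0$. The upper semicontinuous function $\Phi(\cdot,u)$ is a decreasing limit of such functions $\Psi$, and the second assertion follows.
\end{proof}

\subsection{Convergence}
Let $u$ and $u'$ be accumulation points of $u^\lam$, and suppose that $\delta=\max(u'-u)>0$. Lemma \ref{lemB} with $w=u'$ gives $m\in\MM$ such that
\[
\int\Phi(z,u'-\delta)\,dm=\int\Phi(z,u)\,dm\geq0 .
\]
This contradicts Lemma \ref{lemA} for $u'$. Hence $u'\leq u$, and $u'=u$ by symmetry. This proves the convergence in Theorem \ref{main3}. With $\cL=0$ and Proposition \ref{stab}, it also proves that (1) implies (2) in Theorem \ref{main1}.

\subsection{Characterization of the limit}
We now complete the proofs of Theorems \ref{main2} and \ref{main3}.

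By Lemma \ref{lemA}, $u^0-\delta$ is admissible in \eqref{form1} for every $\delta>0$. If $w$ is a Lipschitz critical subsolution with $\max(w-u^0)\geq0$, then the measure of Lemma \ref{lemB} satisfies $\int\Phi(z,w)\,dm\geq\int\Phi(z,u^0)\,dm\geq0$, so $w$ is not admissible. This proves \eqref{form1}.

Let $\cL=0$, fix $x$, and take $w=-h(\cdot,x)$. By \eqref{peierls}, $\max(w-u^0)=-u^0(x)$. So Lemma \ref{lemB} shows that $t=u^0(x)$ belongs to the set in \eqref{form2}. If $t=u^0(x)-\delta$ with $\delta>0$, then $t-h(\cdot,x)\leq u^0-\delta$, and Lemma \ref{lemA} shows that $t$ does not belong to it. This proves \eqref{form2}.

\section{Necessity of condition (H4*)}\label{secnec}

In this section $H$ satisfies only \textbf{(H1)--(H3)}, and $\Ss=\R/\mathbb Z$.

\subsection{The basic construction}\label{basic}
Fix $s>0$ and $\delta\in(0,1/5)$, and put $\hat s=s+5\delta$ and $r=1-5\delta$. Suppose we are given convergent sequences
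\[
z_n^\pm=(x_n^\pm,v_n^\pm)\to z^\pm=(x^\pm,v^\pm),\qquad p_n^\pm\in\partial L(z_n^\pm,0),\qquad p_n^\pm\to p^\pm ,
\]
which either are constant or satisfy
\begin{equation}\label{sparse}
0<4\,d(x_{n+1}^\pm,x^\pm)\leq d(x_n^\pm,x^\pm).
\end{equation}
After discarding finitely many terms, there are continuous vector fields $b_\pm$ and functions $w_\pm\in C^1(M)$ with
\[
b_\pm(x_n^\pm)=v_n^\pm,\qquad Dw_\pm(x_n^\pm)=p_n^\pm,\qquad|w_\pm|\leq\delta .
\]
The fields come from Tietze's theorem. For $w_\pm$, start from a smooth function with small supremum norm and differential $p^\pm$ at $x^\pm$. Then correct its differential at $x_n^\pm$ by bump functions on the disjoint balls of radius $d(x_n^\pm,x^\pm)/4$ about these points. The $C^1$ norms of the corrections tend to zero.

Choose closed arcs $I^0_\pm\subset I_\pm\subset J_\pm$ in $\Ss$, each in the interior of the next, with $J_+\cap J_-=\emptyset$. Choose smooth functions $\nu_\pm,\eta_\pm,\chi_\pm:\Ss\to[0,1]$ and $\sigma:\Ss\to[-1,s]$ such that:
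\begin{itemize}
\item $\nu_\pm=1$ on $I_\pm^0$ and $\nu_\pm=0$ off $I_\pm$;
\item $\eta_\pm=1$ on $I_\pm$ and $\eta_\pm=0$ off $J_\pm$;
\item $\chi_\pm=1$ on $J_\pm$, and $\chi_++\chi_-=1$;
\item $\sigma=-1$ on $I_-$ and $\sigma=s$ off $J_-$.
\end{itemize}
Let $\omega_\pm$ be continuous probability densities supported in $I_\pm^0$, and put $\hat\sigma=\sigma+5\delta$. On $M\times\Ss$ define
\[
W=\sigma+3\delta+\chi_+w_++\chi_-w_-,\qquad P=D_xW,\qquad b=\chi_+b_++\chi_-b_- ,
\]
so that $\sigma+2\delta\leq W\leq\sigma+4\delta$. For a large constant $A$, set
\[
\cH(x,y,p,u)=H(x,p,u)-G(x,P)-\du{p-P,b}+A(1-\eta_+-\eta_-)|p-P| .
\]
At $p=P$ we have $\cH=f(x,P,u)$. In particular, for $\mu>0$,
\begin{equation}\label{upper}
\cH(x,y,P,\mu\hat\sigma)\leq e(\mu):=\max_{M\times\Ss}f(x,P,\mu\hat s),
\end{equation}
and the left side is negative for $y\in I_-$. Note that $0<e(\mu)\to0$ as $\mu\to0$.

Let $\xi_n:\Ss\to M$ be smooth loops with uniformly bounded speed such that $\xi_n=x_n^\pm$ on $J_\pm$. Put $\Lambda_n(y,\lam)=\ell(z_n^\pm,\lam\sigma(y))$ for $y\in J_\pm$, and $\Lambda_n=0$ elsewhere. If $A$ is large, then for small $\lam\geq0$ and all $n,y,p$,
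\begin{equation}\label{lower}
\cH(\xi_n(y),y,p,\lam\sigma(y))\geq|\dot\xi_n(y)|\,|p-P|+\Lambda_n(y,\lam).
\end{equation}
On $J_\pm$ this is Fenchel's inequality, since there $\dot\xi_n=0$, $P=p_n^\pm$ and $b=v_n^\pm$. Elsewhere $\sigma>0$, so $H(x,p,\lam\sigma)\geq G(x,p)\geq G(x,P)-C|p-P|$ by convexity, and the term $A|p-P|$ gives \eqref{lower}. We fix such an $A$.

Divergence will be detected by the following test.

\begin{Lem}\label{test}
Let $\tH$ satisfy \textbf{(H1)--(H3)} on $X=Y\times\Ss$, where $Y$ is a closed connected manifold, and let $\widetilde W\in C^1(X)$ satisfy $\tH(\cdot,D\widetilde W,0)\leq0$. Suppose there are $C^1$ loops $\Gamma_j(y)=(\gamma_j(y),y)$, continuous functions $\beta_j>0$ on $\Ss$, and bounded measurable functions $k_j(\cdot,\lam)$ such that
\[
\tH\big(\Gamma_j,D\widetilde W+\pi,\lam\sigma\big)\geq\beta_j\du{\pi,\dot\Gamma_j}+k_j(\cdot,\lam)
\]
for all covectors $\pi$ and all $\lam$ in an interval $[0,\lam_*)$. Let $\bar k_j(\lam)$ be the mean of $k_j(\cdot,\lam)$ with respect to $dy/\beta_j$. Assume that:
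\begin{enumerate}
\item[(a)] $\bar k_j(0)\to0$, and $\bar k_j(\lam_j)>0$ for some positive $\lam_j\to0$;
\item[(b)] there are positive $\mu_j\to0$ and $U_j\in C^1(X)$ with $\sigma+\delta\leq U_j\leq\hat\sigma$ and $\tH(\cdot,DU_j,\mu_j\hat\sigma)\leq0$.
\end{enumerate}
Then $\tH$ does not have the convergence property.
\end{Lem}

\begin{proof}
Suppose that $\tH(\cdot,Du,\lam\sigma)=c$ has a Lipschitz subsolution. For each $\vep>0$, smoothing gives $g$ with
\[
\beta_j\frac{d}{dy}(g-\widetilde W)(\Gamma_j)+k_j(\cdot,\lam)\leq c+\vep .
\]
Integrating against $dy/\beta_j$ and letting $\vep\to0$, we get $\bar k_j(\lam)\leq c$.

For $\lam=0$, this and (a) show that the critical value is nonnegative. It is therefore zero, because $\widetilde W$ is a subsolution. Let $\tilde u^\lam$ be the solutions associated with $\tH$. If $\tilde u^{\lam_j}\geq\sigma$ on $X$, then $\tilde u^{\lam_j}$ would be a subsolution of $\tH(\cdot,Du,\lam_j\sigma)=0$, contrary to (a). So $\min(\tilde u^{\lam_j}-\sigma)<0$. On the other hand, (b) and the comparison principle give $\tilde u^{\mu_j}\geq U_j\geq\sigma+\delta$. These two facts exclude uniform convergence.
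\end{proof}

The next lemma lowers the increment from $f$ to $\ell$ at one point, at almost no cost elsewhere.

\begin{Lem}\label{corr}
Let $w\in C^1(M)$, let $b_0$ be a continuous vector field, and let $z=(x_0,b_0(x_0))$ satisfy $Dw(x_0)\in\partial L(z,0)$. Fix $|u|\leq r_0/2$ and put
\[
\cH_0(x,p)=H(x,p,u)-G(x,Dw)-\du{p-Dw,b_0}.
\]
For every $\vep>0$ there is $\phi\in C^1(M)$ with $\phi(x_0)=0$ and $|\phi|\leq\vep$ such that
\[
\cH_0(x_0,Dw+D\phi)=\ell(z,u),\qquad \cH_0(x,Dw+tD\phi)\leq f(x,Dw,u)+\vep
\]
for all $x\in M$ and $t\in[0,1]$. Moreover, $|D\phi|$ is bounded by a constant depending only on $H$ and an upper bound for $|b_0(x_0)|$.
\end{Lem}

\begin{proof}
Let $p_0=Dw(x_0)$ and $p_u\in\partial L(z,u)$. Then $\cH_0(x_0,p_u)=\ell(z,u)$ and $\cH_0(x_0,p_0)=f(x_0,p_0,u)$. By \eqref{sand} and convexity, $\cH_0(x_0,\cdot)\leq f(x_0,p_0,u)$ on the segment $[p_0,p_u]$.

For $\vep'>0$ take a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ near $0$, $\chi=0$ on $[\vep',\infty)$, and $|t\chi'(t)|\leq\vep'$. A slowly changing function of $\log t$ has these properties. In normal coordinates centered at $x_0$, set $\phi(x)=\du{p_u-p_0,x}\chi(|x|)$. This function is supported in the ball of radius $\vep'$, it is $O(\vep')$, and its differential lies within $O(\vep')$ of the segment $[0,p_u-p_0]$. For small $\vep'$ the claims follow by continuity.
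\end{proof}

\subsection{Necessity of (H4a)}

\begin{Pro}\label{necA}
If condition (iii) of Proposition \ref{ratio} fails, then some simple coupling of $H$ on $M\times\Ss$ does not have the convergence property.
\end{Pro}

\begin{proof}
There are $z^\pm$ and $s>0$ for which one of the following holds.
\begin{itemize}
\item[] \emph{Case I:} $\oQ(z^+,z^-,s)=\infty$.
\item[] \emph{Case II:} $\oQ$ is finite everywhere, and $\uQ(z^+,z^-,s')<\kappa'<\kappa<\oQ(z^+,z^-,s)$ for some $s'>s$ and some $\kappa',\kappa$.
\end{itemize}
Choose $\lam_n\to0$ and $z_n^\pm\to z^\pm$ with $Q_n:=Q_{\lam_n}(z_n^+,z_n^-,s)\to\oQ(z^+,z^-,s)$. Since $Q_{\lam_n}$ is continuous, we may assume $x_n^\pm\neq x^\pm$. After extraction, \eqref{sparse} holds and some $p_n^\pm\in\partial L(z_n^\pm,0)$ converge. Take $\delta=1/10$ in Case I. In Case II take $\delta$ so small that $\hat s/r\leq s'$.

Perform the construction of Section \ref{basic}. The coupling will be $\tH=\tH_0-V$, where
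\[
\tH_0=\cH(x,y,p,u)+\beta(x,y)(q-W_y)+(|q-W_y|-1)_+^2 ,
\]
and the continuous functions $\beta:M\times\Ss\to[0,1]$ and $V\geq0$ remain to be chosen. Let $\Gamma_n(y)=(\xi_n(y),y)$. We first choose $\beta$, positive on every $\Gamma_n$, with the following two properties.
\begin{itemize}
\item[(A)] For large $n$, the mean $g_n$ of $\Lambda_n(\cdot,\lam_n)$ with respect to $dy/\beta(\Gamma_n)$ is positive.
\item[(B)] There are $\mu_k\to0$ and $C^1$ functions $U_k$, converging uniformly to $W$, such that $E_k:=\tH_0(\cdot,DU_k,\mu_k\hat\sigma)$ satisfies
\[
E_k\leq0\ \text{ for }y\notin I_+\cup I_-,\qquad E_k<0\ \text{ on }\{x^\pm\}\times I_\pm,\qquad\max (E_k)_+\to0 .
\]
\end{itemize}
In both cases $\partial_yU_k-W_y$ will tend to zero uniformly, so the last term of $\tH_0$ does not contribute to $E_k$.

\emph{Case I.} We may assume $Q_n\geq1$. Take a continuous $\tau:M\to[0,1]$ with $\tau(x_n^-)=Q_n^{-1/2}$, so that $\tau(x^-)=0$. Set $\beta=1-\nu_-(y)+\nu_-(y)\tau(x)$. Then
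\[
\int\Lambda_n(y,\lam_n)\frac{dy}{\beta(\Gamma_n)}\geq|\ell(z_n^-,-\lam_n)|\big(|J_+|Q_n-Q_n^{1/2}\big),
\]
which gives (A).

Take $\psi\in C^1(\Ss)$ with $\psi'=-2$ off $I_-^0$, any $\mu_k\to0$, and $U_k=W+e(\mu_k)\psi$. Then
\[
E_k=\cH(x,y,P,\mu_k\hat\sigma)+e(\mu_k)\beta\psi' .
\]
By \eqref{upper}, $E_k\leq Ce(\mu_k)$ everywhere, and $E_k\leq-e(\mu_k)$ off $I_-$, where $\beta=1$. On $\{x^-\}\times I_-$ the first term is negative. The second is nonpositive there, because $\beta=0$ on $\{x^-\}\times I_-^0$. This gives (B).

\emph{Case II.} Choose $\mu_k\to0$ with $Q_{r\mu_k}(z^+,z^-,s')\leq\kappa'$, and put $\rho_k=|\ell(z^-,-r\mu_k)|$. Then $\ell(z^+,\mu_k\hat s)\leq\kappa'\rho_k$. By \eqref{sand2}, the finiteness of $\oQ$ and compactness, there is $C_1\geq\kappa'$ with $2e(\mu_k)\leq C_1\rho_k$ for large $k$. Fix $T$ such that
\[
T\big(\oQ(z^+,z^-,s)-\kappa\big)>1,\qquad T(\kappa-\kappa')\geq C_1+1,
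\]
and define $\beta=\beta(y)$ by $1/\beta=1+T\omega_++T\kappa\omega_-$. Then
\[
\int\Lambda_n(y,\lam_n)\frac{dy}{\beta}\geq|\ell(z_n^-,-\lam_n)|\,(TQ_n-T\kappa-1),
\]
which gives (A).

Put $\Theta=\beta\,(C_1+T\kappa'\omega_+-T\kappa\omega_-)$. Then $\Theta\geq\kappa'$ on $I_+^0$, $\Theta\geq-1$ on $I_-^0$, and $\Theta=C_1$ elsewhere. Since $\int\Theta\,dy/\beta\leq-1$, there is $\psi\in C^1(\Ss)$ with $\Theta+\beta\psi'\leq-\beta$.

Let $\phi_k^\pm$ be given by Lemma \ref{corr} for $w_\pm$, $b_\pm$, $x^\pm$ and $\vep=e(\mu_k)$, with $u=\mu_k\hat s$ and $u=-r\mu_k$ respectively. For $y\in I_\pm$, the function $\cH(\cdot,y,\cdot,\mu_k\hat\sigma)$ is exactly the function $\cH_0$ of that lemma. Set
\[
U_k=W+\nu_+(y)\phi_k^+(x)+\nu_-(y)\phi_k^-(x)+\rho_k\psi(y).
\]
By \eqref{upper} and Lemma \ref{corr}, $\cH(x,y,D_xU_k,\mu_k\hat\sigma)\leq2e(\mu_k)\leq C_1\rho_k$ everywhere. Hence $\max(E_k)_+\to0$. On $\{x^+\}\times I_+^0$ the same quantity is at most $\kappa'\rho_k$, and on $\{x^-\}\times I_-^0$ it equals $-\rho_k$. So it is at most $\rho_k\Theta$ if $y\notin I_+\cup I_-$ or $(x,y)\in\{x^\pm\}\times I_\pm$. At those points $\partial_yU_k-W_y=\rho_k\psi'$, and therefore $E_k\leq\rho_k(\Theta+\beta\psi')<0$. This gives (B).

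\emph{Choice of the potential.} By (B), for each fixed $k$ we have $E_k\leq0$ on $\Gamma_n$ for all large $n$. We choose increasing sequences $n_j$ and $k_j$, $j\geq1$, alternately. First take $n_j$ such that $g_{n_j}>0$ and $E_{k_i}\leq0$ on $\Gamma_{n_j}$ for all $i<j$. Then take $k_j$ such that
\[
\max(E_{k_j})_+\leq2^{-j-1}\min\{1,g_{n_1},\dots,g_{n_j}\}.
\]
The function $V=\sum_j(E_{k_j})_+$ is continuous. It satisfies $V\geq E_{k_j}$ everywhere and $0\leq V\leq2^{-j}\min\{1,g_{n_j}\}$ on $\Gamma_{n_j}$.

By \eqref{lower} and $\beta\leq1$, the hypotheses of Lemma \ref{test} now hold for $\tH=\tH_0-V$ and $\widetilde W=W$. We use the loops $\Gamma_{n_j}$, the functions $\beta(\Gamma_{n_j})$ and $\Lambda_{n_j}-V(\Gamma_{n_j})$, the parameters $\lam_{n_j}$ and $\mu_{k_j}$, and the subsolutions $U_{k_j}$, for large $j$.
\end{proof}

\subsection{Necessity of (H4b)}

\begin{Pro}\label{necB}
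Suppose that \textbf{(H4a)} holds with data satisfying \eqref{RV}, and that \textbf{(H4b)} fails for these data. Then some coupling of $H$ on $M\times M\times\Ss$ does not have the convergence property.
\end{Pro}

\begin{proof}
\emph{The first copy.} Perform the construction of Section \ref{basic} with $s=1$, $\delta=1/10$ and the constant sequences given by the points $z^\pm$ of \eqref{RV}. Thus $r=1/2$. Write $\xi$ and $\Lambda$ for $\xi_1$ and $\Lambda_1$. Fix $T$ with $Ta_+(z^+)>2$, and let $1/\beta=1+T\omega_+$. By \eqref{sand2} and \textbf{(H4a)}, $e(\mu)\leq C_0\rho(\mu)$ for some $C_0$ and all small $\mu$.

Choose pairwise disjoint closed arcs $J_k\subset I_-$, $k\geq1$, converging monotonically to a point. Inside each, choose arcs $I_k^0\subset I_k$ and cutoffs $\nu_k,\eta_k$ as before. Choose $\psi_k\in C^1(\Ss)$ with $\beta\psi_k'\leq-1$ off $I_k^0$, and put $N_k=1+\|\psi_k\|_{C^1}$.

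\emph{The second copy.} By \eqref{RV} and the failure of \textbf{(H4b)}, there are $\mu_k\to0$ and points $z_k=(x_k,v_k)$ in a compact set, with $a_-(z_k)<\infty$, such that
\[
D_k:=\frac{|\ell(z_k,-\mu_k/2)|}{\rho(\mu_k)}\qquad\text{satisfies}\qquad\frac{D_k}{1+a_-(z_k)}\to\infty .
\]
We may assume that $z_k$ and some $p_k\in\partial L(z_k,0)$ converge. Keeping the arcs fixed, we pass to a subsequence of $(z_k,p_k,\mu_k)$ and choose $\lam_j\to0$ so that $\theta_k:=kN_k/D_k$ and $\rho_k:=\rho(\mu_k)$ satisfy
\begin{equation}\label{choice}
\theta_k(1+a_-(z_k))\leq2^{-k},\qquad N_k\rho_k\leq2^{-k},\qquad\theta_k|\ell(z_k,-\lam_j)|\leq2^{-k}\rho(\lam_j)
\end{equation}
for all $j,k$. This is done by induction. The $k$-th term is taken so far out that the first two inequalities hold, and the third holds for $j<k$. Then $\lam_k<1/k$ is taken so small that $|\ell(z_i,-\lam_k)|\leq(1+a_-(z_i))\rho(\lam_k)$ for all $i\leq k$.

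In this extraction we can also make $(z_k,p_k)$ converge as fast as we wish. Interpolating between the arcs with cutoffs in $y$, we then obtain a $C^1$ loop $\xi':\Ss\to M$, a function $w'\in C^1(M\times\Ss)$ with $|w'|\leq\delta/2$, and a continuous family of vector fields $b'(\cdot,y)$, with the following property. On each $J_k$ all three are independent of $y$, and
\[
\xi'=x_k,\qquad D_{x'}w'(x_k,y)=p_k,\qquad b'(x_k,y)=v_k .
\]
Put $P'=D_{x'}w'$, $\widetilde W=W(x,y)+w'(x',y)$ and $\theta=\sum_k\theta_k\eta_k$. The function $\theta$ is continuous, at most $1$, and supported in $I_-$. Define
\[
\cH'(x',y,p',u)=H(x',p',u)-G(x',P')-\du{p'-P',b'},
\]
\begin{align*}
\tH_0={}&\cH(x,y,p,u)+\theta(y)\cH'(x',y,p',u)+|\dot\xi'(y)|\,|p'-P'|+\beta(y)(q-\widetilde W_y)\\
&+(|q-\widetilde W_y|-1)_+^2+(|p'-P'|-R)_+^2 ,
\end{align*}
where $R$ is the gradient bound of Lemma \ref{corr} for the bounded sequence $z_k$. This is a coupling of $H$, and $\tH_0(\cdot,D\widetilde W,0)=0$.

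\emph{The loop.} Let $\Gamma(y)=(\xi(y),\xi'(y),y)$. By \eqref{lower} and Fenchel's inequality on the arcs $J_k$,
\[
\tH_0(\Gamma,D\widetilde W+\pi,\lam\sigma)\geq\beta\du{\pi,\dot\Gamma}+\Lambda'(\cdot,\lam),\qquad\Lambda'(\cdot,\lam):=\Lambda(\cdot,\lam)+\sum_k\theta_k\eta_k\,\ell(z_k,-\lam).
\]
We have $\Lambda'(\cdot,0)=0$. By \eqref{choice} and the choice of $T$,
\[
\int\Lambda'(y,\lam_j)\frac{dy}\beta\geq T\ell(z^+,\lam_j)-2\rho(\lam_j)>0\qquad\text{for large }j .
\]

\emph{The subsolutions.} Let $\phi_k$ be given by Lemma \ref{corr} at $z_k$, for the values of $w'$ and $b'$ on $J_k$, with $u=-\mu_k/2$ and $\vep=\rho_k/(1+\|\nu_k'\|_\infty)$. Set
\[
U_k=\widetilde W+\nu_k(y)\phi_k(x')+(C_0+2)\rho_k\psi_k(y),\qquad E_k=\tH_0(\cdot,DU_k,\mu_k\hat\sigma).
\]
Let $k\geq k_0$, with $k_0$ large. Then $\sigma+\delta\leq U_k\leq\hat\sigma$, and the two quadratic terms in $E_k$ vanish. The term containing $|\dot\xi'|$ vanishes as well, since $\dot\xi'=0$ on $J_k$. The term $\cH$ is at most $C_0\rho_k$. The term $\theta\cH'$ is at most $\rho_k$, because $\hat\sigma<0$ on $I_-$. Also $|\nu_k'\phi_k|\leq\rho_k$. Therefore
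\[
E_k\leq(C_0+2)\rho_k(1+\beta\psi_k').
\]
It follows that $E_k\leq0$ for $y\notin I_k^0$, and $E_k\leq(C_0+2)2^{-k}$ everywhere. If $y\in I_k^0$ and $x'=x_k$, then $\theta\cH'=-\theta_kD_k\rho_k=-kN_k\rho_k$, and so
\[
E_k\leq(C_0+2-k)N_k\rho_k<0 .
\]
Thus $V=\sum_{k\geq k_0}(E_k)_+$ is continuous, vanishes on $\Gamma$, and dominates every $E_k$ with $k\geq k_0$. Lemma \ref{test} applies to $\tH_0-V$, with $\Gamma_j=\Gamma$ for all $j$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main1}]
Section \ref{secconv} shows that (1) implies (2), and clearly (2) implies (3). If (3) holds, Propositions \ref{necA} and \ref{ratio} give \textbf{(H4a)}, with data for which either \textbf{(H4b)} is trivial or \eqref{RV} holds. In the latter case \textbf{(H4b)} follows from (2) by Proposition \ref{necB}, and from \eqref{B} by Proposition \ref{ratio}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
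The function $a$ is continuous and nonnegative, and \eqref{B} holds because $a\not\equiv0$. So we need only decide when \textbf{(H4a)} holds. Write $S(z)=\partial L(z,0)$. The segments on which $G(x,\cdot)$ is affine are exactly those contained in some $S(x,v)$. By \eqref{sand} and the closed graph property,
\[
\lim_{\lam\to0}\frac{\ell(z,\lam s)}\lam=\min_{p\in S(z)}s\,a(x,p),\qquad\limsup_{\lam\to0,\ \zeta\to z}\frac{\ell(\zeta,\lam s)}\lam\leq\max_{p\in S(z)}s\,a(x,p).
\]
If $a$ is positive and constant on each $S(z)$, this gives \textbf{(H4a)} with $\rho(\lam)=\lam$.

Conversely, assume that $\uQ=\oQ<\infty$, and pick $z'$ with $\max_{S(z')}a>0$. The function $z\mapsto\min_{S(z)}a$ is a positive multiple of $\oQ(z,z',1)$, so it is upper semicontinuous. Hence $a(x,p)\leq\min_{S(z)}a$ whenever $p$ is a limit of gradients of $L(x,\cdot,0)$ at points of differentiability tending to $v$. The set $S(z)$ is the closed convex hull of such limits \cite[Theorem 25.6]{Roc}. Moreover $a(x,\cdot)=\lim_{u\downarrow0}f(x,\cdot,u)/u$ is convex on $S(z)$, where $G(x,\cdot)$ is affine. So $a$ is constant on $S(z)$. This constant is positive, since otherwise $Q_\lam(z',z,1)\to\infty$.
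\end{proof}

\appendix
\section{The circle factor is needed}\label{app}

\begin{Pro}
Fix $x_0\in M$ and let $H=|p|^2+u+\min\{u_+,d(x,x_0)\}$. Then $H$ satisfies \eqref{B} and violates \textbf{(H4a)}. Nevertheless, $H+K$ has the convergence property for every fiberwise convex $K\in C(T^*M)$.
\end{Pro}

\begin{proof}
The Hamiltonian is bi-Lipschitz in $u$, so \eqref{B} holds. The limit of $Q_\lam(z,z',1)$ is $1$ over $x_0$ and $2$ elsewhere. It is not upper semicontinuous, so \textbf{(H4a)} fails.

Let $u^\lam$ and $u_1^\lam$ be the solutions for $H+K$ and for $|p|^2+K+u+u_+$. By Theorems \ref{main1} and \ref{main2}, $u_1^\lam$ converges to the function $u_1^0$ given by \eqref{form1} with $\Phi=s+s_+$. By comparison $u^\lam\geq u_1^\lam$, so every accumulation point $u$ of $u^\lam$ satisfies $u\geq u_1^0$. By \eqref{constr} and bounded convergence,
\begin{equation}\label{appeq}
\int\big(u+u_+\mathbf 1_{\{x\neq x_0\}}\big)\,dm\leq0\qquad\text{for all }m\in\MM .
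\end{equation}

Suppose that some $m\in\MM$ charges $T_{x_0}M$. In a chart centered at $x_0$, test the closedness of $m$ with $\vep\varphi(x/\vep)$, where $\varphi$ is smooth with compact support, and let $\vep\to0$. This shows that the restriction of $m$ to $T_{x_0}M$ is closed up to normalization, and hence so is the rest of $m$. As in Lemma \ref{split}, the normalized restriction is a Mather measure. Then \eqref{appeq} gives $u(x_0)\leq0$.

Thus the indicator in \eqref{appeq} can always be omitted. By \eqref{form1}, $u-\delta\leq u_1^0$ for all $\delta>0$, and so $u=u_1^0$.
\end{proof}

\begin{thebibliography}{DNYZ24}

\bibitem[BGT87]{BGT}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
\newblock {\em Regular variation}.
\newblock Cambridge University Press, 1987.

\bibitem[CCIZ19]{CCIZ}
Q.~Chen, W.~Cheng, H.~Ishii, and K.~Zhao.
\newblock Vanishing contact structure problem and convergence of the viscosity solutions.
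\newblock {\em Comm. Partial Differential Equations}, 44(9):801--836, 2019.

\bibitem[CFZZ24]{CFZZ}
Q.~Chen, A.~Fathi, M.~Zavidovique, and J.~Zhang.
\newblock Convergence of the solutions of the nonlinear discounted Hamilton--Jacobi equation: the central role of Mather measures.
\newblock {\em J. Math. Pures Appl. (9)}, 181:22--57, 2024.

\bibitem[Che23]{Chen}
Q.~Chen.
\newblock Convergence of solutions of Hamilton--Jacobi equations depending nonlinearly on the unknown function.
\newblock {\em Adv. Calc. Var.}, 16(1):45--68, 2023.
\newblock Statements are cited from arXiv:2009.13677.

\bibitem[CIL92]{CIL}
M.~G. Crandall, H.~Ishii, and P.-L. Lions.
\newblock User's guide to viscosity solutions of second order partial differential equations.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 27(1):1--67, 1992.

\bibitem[CZ26]{CZ}
Q.~Chen and Z.-X. Zhu.
\newblock A new selection problem for degenerate viscous Hamilton--Jacobi equations.
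\newblock arXiv:2605.12996, 2026.

\bibitem[DFIZ16]{DFIZ}
A.~Davini, A.~Fathi, R.~Iturriaga, and M.~Zavidovique.
\newblock Convergence of the solutions of the discounted Hamilton--Jacobi equation.
\newblock {\em Invent. Math.}, 206(1):29--55, 2016.

\bibitem[DNYZ24]{DNYZ}
A.~Davini, P.~Ni, J.~Yan, and M.~Zavidovique.
\newblock Convergence/divergence phenomena in the vanishing discount limit of Hamilton--Jacobi equations.
\newblock arXiv:2411.13780, 2024.

\bibitem[GMT18]{GMT}
D.~A. Gomes, H.~Mitake, and H.~V. Tran.
\newblock The selection problem for discounted Hamilton--Jacobi equations: some non-convex cases.
\newblock {\em J. Math. Soc. Japan}, 70(1):345--364, 2018.

\bibitem[IMT17]{IMT}
H.~Ishii, H.~Mitake, and H.~V. Tran.
\newblock The vanishing discount problem and viscosity Mather measures. Part 1: The problem on a torus.
\newblock {\em J. Math. Pures Appl. (9)}, 108(2):125--149, 2017.

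\bibitem[LPV87]{LPV}
P.-L. Lions, G.~Papanicolaou, and S.~R.~S. Varadhan.
\newblock Homogenization of Hamilton--Jacobi equations.
\newblock Unpublished, 1987.

\bibitem[MT17]{MT}
H.~Mitake and H.~V. Tran.
\newblock Selection problems for a discount degenerate viscous Hamilton--Jacobi equation.
\newblock {\em Adv. Math.}, 306:684--703, 2017.

\bibitem[NZ26]{NZ}
P.~Ni and M.~Zavidovique.
\newblock Nonlinear selection in vanishing discount problems for Hamilton--Jacobi equations.
\newblock arXiv:2611.15399, 2026.

\bibitem[Roc70]{Roc}
R.~T. Rockafellar.
\newblock {\em Convex analysis}.
\newblock Princeton University Press, 1970.

\bibitem[WYZ21]{WYZ}
Y.~Wang, J.~Yan, and J.~Zhang.
\newblock Convergence of viscosity solutions of generalized contact Hamilton--Jacobi equations.
\newblock {\em Arch. Ration. Mech. Anal.}, 241:885--902, 2021.

\bibitem[Zha22]{Zhang}
J.~Zhang.
\newblock Limit of solutions for semilinear Hamilton--Jacobi equations with degenerate viscosity.
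\newblock arXiv:2205.07569, 2022.

\bibitem[Zil19]{Zil}
B.~Ziliotto.
\newblock Convergence of the solutions of the discounted Hamilton--Jacobi equation: a counterexample.
\newblock {\em J. Math. Pures Appl. (9)}, 128:330--338, 2019.

\end{thebibliography}

\end{document}
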